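# A least-action bound on macroscopic coherence at all times of a quantum measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the measurement model of Spehner and Haake, in which an object displaces a massive pointer that is initially correlated with a heat bath. We prove that the object-pointer coherences are bounded in trace norm by $e^{-\mathcal A}$, where $\mathcal A$ is the infimum of an explicit convex action over classical paths. The bound has no prefactor. It holds for all times, positive temperatures and coupling strengths, and for analytic potentials that may be anharmonic or unstable. We deduce that (i) the known short-time decoherence exponent is a rigorous bound, up to explicit relative errors; (ii) with an Ohmic bath, the lost coherence never returns and macroscopic superpositions are excluded at all times, including the amplification stage; (iii) with a slow bath, the coherence can return completely. For a harmonic pointer we give a matching lower bound.

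## 1. Introduction

How unitary dynamics produces the records of a measurement is an old question, and models of the apparatus have made part of it quantitative [1, 2]. In such models an object $\mathcal S$ displaces a pointer $\mathcal P$, while a bath $\mathcal B$ destroys the coherence between distinct pointer positions. Spehner and Haake [3, 4] let the two processes run together, starting from a correlated pointer-bath state. They found that the coherence between two eigenvalues of the measured observable decays like $\exp(-D_t^{\rm peak})$, with

$$D_t^{\rm peak}=\frac{w^2}{2\hbar^2}\int_0^t\!du\int_0^t\!du'\,uu'\,\Re h(u-u'). \tag{1}$$

Here $w$ is the relative speed of the two pointer branches and $h$ is the bath correlator. They concluded that a mixture of readouts can form without an intermediate macroscopic superposition.

That analysis leaves three points open. First, it assumes weak pointer-bath coupling and $t,\hbar\beta\ll T_{\mathcal P}$, where $T_{\mathcal P}$ is the period of the pointer. The neglected terms are estimated but not bounded, which matters when the quantity sought is exponentially small. Second, the readout is amplified to macroscopic size at times $t\gtrsim T_{\mathcal P}$, where the derivation no longer applies. Third, it does not show that lost coherence stays lost.

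Harmonic pointers can be followed for all times, exactly [5] or through a master equation [6]. Beyond that case, the rigorous results known to us concern other regimes. De Roeck and Fröhlich [7] prove exponential off-diagonal decay for a lattice particle at weak coupling. Long-time classicality in anharmonic potentials is proved in [8, 9] for Markovian dynamics. Marcantoni and Merkli [10] treat bounded system Hamiltonians and product initial states as the coupling tends to infinity. Jakubec and Sinha [11] bound coherence by a fidelity of environment states, again for product initial states.

We address the three points with a single inequality. The influence functional [12] damps a pair of pointer histories with difference $y(u)$ by $e^{-D[y]}$. One may guess that the total coherence is at most the largest such factor. This does not follow from the oscillatory path integral, but we show that a precise version of it is true.

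The proof uses exponential weights in the manner of Combes and Thomas [13]. Our weights contain a bath operator that disappears in the partial trace, a freedom familiar from noisy metrology [14]. The main new steps are a trace-norm estimate for the weighted interacting Gibbs state and the identification of the optimal weight with a least action.

## 2. The model

### 2.1. Object, pointer and bath

The Hamiltonian at time $u$ is

$$H(u)=H_{\mathcal S}+\epsilon(u)SP+\frac{P^2}{2M}+V(X)+H_{\mathcal B}+XB .$$

The object is finite-dimensional, and $\Delta s$ denotes the diameter of the spectrum of the measured observable $S$. Unless stated otherwise, $H_{\mathcal S}$ need not commute with $S$. The coupling $\epsilon(u)$ is piecewise constant. In [3] it is switched on at $u=0$ and off at $u=t_{\rm int}$.

In [3] the bath is made Gaussian by a central limit theorem. We take it to be exactly Gaussian [15]:

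$$H_{\mathcal B}=\tfrac12\sum_{\nu=1}^N(p_\nu^2+\omega_\nu^2q_\nu^2),\qquad B=\sum_\nu c_\nu q_\nu,\qquad \omega_\nu>0 .$$

With $x_\nu=\beta\hbar\omega_\nu/2$, the friction and noise kernels are

$$\gamma(u)=\sum_\nu\frac{c_\nu^2}{\omega_\nu^2}\cos\omega_\nu u,\qquad \Re h(u)=\sum_\nu\frac{c_\nu^2}{\beta\omega_\nu^2}\,x_\nu\coth x_\nu\,\cos\omega_\nu u . \tag{2}$$

Define $Q_\nu=q_\nu+c_\nu X/\omega_\nu^2$ and $G=P-\sum_\nu c_\nu p_\nu/\omega_\nu^2$. Then $(X,G)$ and the $(Q_\nu,p_\nu)$ are mutually commuting canonical pairs. The apparatus Hamiltonian becomes

$$\frac{P^2}{2M}+V_{\rm eff}(X)+\tfrac12\sum_\nu(p_\nu^2+\omega_\nu^2Q_\nu^2),\qquad V_{\rm eff}(x)=V(x)-\tfrac12\gamma(0)x^2 . \tag{3}$$

We assume that

$$V_{\rm eff}(x)=\tfrac12\kappa x^2+W(x),$$

where $\kappa$ has either sign, $W$ is real on the real axis, and $W$ is analytic with $W'$ and $W''$ bounded in a strip $|\Im x|<r$. We put $F=\sup\Re W'-\inf\Re W'$ over the strip. No smallness of $W$ is required. A Gaussian well $V$, for instance, has $\kappa=-\gamma(0)$ and provides the amplifying instability used in [3].

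Since $H(u)$ has bounded derivatives of order two and higher, it is essentially self-adjoint on the Schwartz space, which its propagator preserves.

### 2.2. Initial state: apparatus in a correlated thermal state

The initial state is $\rho_{\mathcal S}\otimes\rho_0$, where $\rho_{\mathcal S}$ is arbitrary and $\rho_0\propto e^{-\beta H_0}$. Here $H_0$ is (3) with $V_{\rm eff}$ replaced by a confining potential $V_0=\frac12\kappa_0x^2+W_0$. We assume $\kappa_0>0$ and that $W_0$ satisfies the same conditions as $W$.

If $\kappa>0$, the choice $V_0=V_{\rm eff}$ gives the Gibbs state of the apparatus. For a metastable apparatus, $V_0$ describes the well in which the pointer is prepared. With $\kappa_1=\sup\Re V_0''>0$ taken over the strip, we set

$$\omega_{\mathcal P}^2=\frac{\max\{|\kappa|,\kappa_1,\gamma(0)\}}{M},\qquad \theta=\hbar\beta\omega_{\mathcal P},\qquad \Theta=1+\theta+\theta^2 .$$

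For a macroscopic pointer $\Theta$ is very close to 1, but we do not assume this.

## 3. Object-pointer dynamics

Let $\rho_{\mathcal{PS}}(t)$ be the exact object-pointer state. If $[H_{\mathcal S},S]=0$, then

$$\rho_{\mathcal{PS}}(t)=\sum_{s,s'}\Pi_s\rho^0_{\mathcal S}(t)\Pi_{s'}\otimes\rho_{\mathcal P}^{ss'}(t),\qquad \rho_{\mathcal P}^{ss'}(t)={\rm tr}_{\mathcal B}\,\mathcal U_s\rho_0\,\mathcal U_{s'}^\dagger . \tag{4}$$

Here $\Pi_s$ are the eigenprojections of $S$, $\rho_{\mathcal S}^0(t)$ is the freely evolved object state, and $\mathcal U_s$ is the apparatus propagator with $S$ replaced by $s$.

Our weights are built from real linear combinations

$$Z=kX+jG+\sum_\nu(\alpha_\nu q_\nu+\alpha'_\nu p_\nu).$$

For $v=(y,g,\xi_\nu,\zeta_\nu)\in\mathbb R^{2N+2}$ we write $Z(v)=ky+jg+\sum_\nu(\alpha_\nu\xi_\nu+\alpha'_\nu\zeta_\nu)$. To avoid the unbounded operator $e^Z$, we continue the unitary conjugation by $e^{izZ}$ analytically from real $z$ to the strip $|\Im z|\le1$.

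### 3.1. The weighted initial state

Define

$$\mathcal I(v)=\frac{My^2}{2\hbar^2\beta}+\frac{g^2}{2\hbar^2\beta\kappa_1}+\frac1{4\hbar}\sum_\nu\coth x_\nu\Big(\omega_\nu\xi_\nu^2+\frac{\zeta_\nu^2}{\omega_\nu}\Big).$$

**Lemma 1.** *If $\hbar|j|<r$, then $e^{izZ}\rho_0e^{-izZ}$ extends analytically in trace norm to $|\Im z|\le1$. At $z=-i$ its trace norm is at most $\exp\sup_v[Z(v)-\mathcal I(v)/\Theta]$.*

*Proof.* We let the weight vary in imaginary time. For $0\le\mu\le\beta/2$ put

$$\chi_\nu(\mu)=\frac{\cosh(x_\nu-\hbar\omega_\nu\mu)}{\cosh x_\nu},\qquad Z^\mu=Z-\sum_\nu(1-\chi_\nu)(\alpha_\nu Q_\nu+\alpha'_\nu p_\nu).$$

Then $Z^0=Z$ and $[Z^\mu,\partial_\mu Z^\mu]=0$. The coefficient of $X$ in $Z^\mu$ is

$$k_\mu=k-\sum_\nu(1-\chi_\nu)c_\nu\alpha_\nu/\omega_\nu^2 .$$

For real $z$, let $\Xi_z=e^{izZ^0}e^{-\beta H_0/2}e^{-izZ^{\beta/2}}$. This is the imaginary-time propagator, from $\mu=\beta/2$ down to $\mu=0$, of

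$$A_z(\mu)=e^{izZ^\mu}H_0e^{-izZ^\mu}+iz\,\partial_\mu Z^\mu .$$

The difference $A_z-H_0$ consists of terms linear in the canonical variables, constants, and the bounded operator $W_0(X+z\hbar j)-W_0(X)$. It is analytic in $z$ and bounded relative to $(H_0+{\rm const})^{1/2}$. The Dyson series therefore continues $\Xi_z$ analytically to the strip.

At $z=\mp i$ the conjugation shifts $X$, $P$, $Q_\nu$, $p_\nu$ by imaginary amounts of modulus $\hbar|j|$, $\hbar|k_\mu|$, $\hbar\chi_\nu|\alpha'_\nu|$, $\hbar\chi_\nu|\alpha_\nu|$ respectively. Taylor's formula gives $\Re V_0(x+i\eta)\ge V_0(x)-\kappa_1\eta^2/2$. The remaining term

$$\pm\partial_\mu Z^\mu=\pm\sum_\nu\dot\chi_\nu(\alpha_\nu Q_\nu+\alpha'_\nu p_\nu)$$

is absorbed by completing squares, that is, by a unitary translation of the bath. Hence the Hermitian part of $A_{\mp i}(\mu)$ is bounded below by an operator unitarily equivalent to $H_0-J(\mu)$, where

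$$J=\frac{\hbar^2}2\Big(\frac{k_\mu^2}M+\kappa_1j^2\Big)+\frac12\sum_\nu\Big(\frac{\alpha_\nu^2}{\omega_\nu^2}+\alpha_\nu'^2\Big)\big(\hbar^2\omega_\nu^2\chi_\nu^2+\dot\chi_\nu^2\big).$$

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H_0$. On the $n$-fold antisymmetric tensor power, the Hermitian part of the generator is at least $\sum_{i\le n}(E_i-J)$. The norm of the $n$th antisymmetric power of $\Xi_{\mp i}$ is the product of its $n$ largest singular values. That product is therefore at most $\prod_{i\le n}\exp(\int J\,d\mu-\beta E_i/2)$.

Domination of all partial products of two decreasing sequences implies domination of their sums of squares [16, ch. 1]. Thus

$$\|\Xi_{\mp i}\|_2^2\le e^{2\int J\,d\mu}\,{\rm tr}\,e^{-\beta H_0}.$$

The real part of $z$ only contributes unitary factors, and the imaginary part rescales $Z$. So $\|\Xi_z\|_2$ is locally bounded and $\Xi_z$ is analytic in Hilbert–Schmidt norm. The required continuation is $\Xi_z\Xi_{\bar z}^\dagger/{\rm tr}\,e^{-\beta H_0}$, whose trace norm at $z=-i$ is at most $e^{2\int J\,d\mu}$.

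To evaluate the exponent, put

$$K_1=\frac{\hbar^2\beta k^2}{2M},\qquad K_2=\hbar\sum_\nu\tanh x_\nu\Big(\frac{\alpha_\nu^2}{\omega_\nu}+\omega_\nu\alpha_\nu'^2\Big).$$

Since $\int_0^{\beta/2}(\hbar^2\omega_\nu^2\chi_\nu^2+\dot\chi_\nu^2)\,d\mu=\hbar\omega_\nu\tanh x_\nu$, the bath sum in $2\int J\,d\mu$ equals $K_2$. Next,

$$0\le1-\chi_\nu\le\tanh x_\nu\tanh(x_\nu/2),\qquad \tanh x\,\tanh^2(x/2)\le x/2 .$$

The Cauchy–Schwarz inequality then gives $|k_\mu-k|^2\le\beta\gamma(0)K_2/4$. Consequently

$$2\int J\,d\mu\le\big(\sqrt{K_1}+\theta\sqrt{K_2}\big)^2+K_2+\tfrac12\hbar^2\beta\kappa_1j^2\le\Theta\big(K_1+K_2+\tfrac12\hbar^2\beta\kappa_1j^2\big).$$

The last expression equals $\sup_v[Z(v)-\mathcal I(v)/\Theta]$. ∎

### 3.2. The weighted propagator

Let $H_q$ be the quadratic Hamiltonian obtained from (3) by dropping $W$. Given a weight $Z_t$ at the final time, set

$$Z_u=e^{iH_q(t-u)/\hbar}Z_t\,e^{-iH_q(t-u)/\hbar},$$

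and denote its first two coefficients by $k(u)$ and $j(u)$. Let $\mathcal U$ be the full propagator from $0$ to $t$.

**Lemma 2.** *If $\hbar|j(u)|<r$ on $[0,t]$, then $\mathcal F_z=e^{izZ_t}\mathcal Ue^{-izZ_0}$ extends analytically in operator norm to $|\Im z|\le1$, and*

$$\|\mathcal F_{-i}\|\,\|\mathcal F_{i}\|\le\exp\int_0^t\Big(\max_{\sigma\in\mathcal D}k\epsilon\sigma+F|j|\Big)du,\qquad \mathcal D=[-\Delta s,\Delta s].$$

*If $\mathcal F_{-i}$ is built from $\mathcal U_s$ and $\mathcal F_i$ from $\mathcal U_{s'}$, the same holds with $\mathcal D=\{s-s'\}$.*

*Proof.* The time dependence of $Z_u$ exactly compensates the effect of the conjugation on $H_q$. So $\mathcal F_z$ is the propagator of

$$H(u)+W(X+z\hbar j)-W(X)-z\hbar k\epsilon S .$$

The added operator is bounded and analytic in $z$, and the Dyson series gives the continuation. At $z=\mp i$ its imaginary part is $\pm\hbar(k\epsilon S-j\,\overline{W}')$, where $\overline W'$ is the average of $\Re W'$ along a vertical segment in the strip. The logarithmic growth rate of the norm is at most $1/\hbar$ times the top of the spectrum of this operator. Adding the two rates gives the claim. ∎

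### 3.3. The optimal weight

The dual objects are solutions $v(u)$ of the classical equations of $H_q$ with two sources, a measurable $\sigma(u)\in\mathcal D$ and an integrable force $f(u)$:

$$M\dot y=M\epsilon\sigma+g+\sum_\nu\frac{c_\nu\zeta_\nu}{\omega_\nu^2},\quad \dot g=-\kappa y+f,\quad \dot\xi_\nu=\zeta_\nu,\quad \dot\zeta_\nu=-\omega_\nu^2\xi_\nu-c_\nu y . \tag{5}$$

One may think of $v$ as the phase-space separation of two branches. Along such a solution,

$$\frac{d}{du}Z_u(v(u))=k\epsilon\sigma+jf. \tag{6}$$

Coherence survives the partial trace to the extent that the branches leave the bath in the same state. We therefore impose $\xi_\nu(t)=\zeta_\nu(t)=0$, which gives

$$\zeta_\nu(u)=c_\nu\int_u^t\cos\omega_\nu(u'-u)\,y(u')\,du',\qquad \xi_\nu(u)=-\frac{c_\nu}{\omega_\nu}\int_u^t\sin\omega_\nu(u'-u)\,y(u')\,du' .$$

Equations (5) then reduce to

$$M\dot y=M\epsilon\sigma+g+\int_u^t\gamma(u'-u)\,y(u')\,du',\qquad \dot g=-\kappa y+f . \tag{7}$$

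By (2), the bath part of $\mathcal I(v(0))$ becomes the Feynman–Vernon exponent

$$D[y]=\frac1{2\hbar^2}\int_0^t\!du\int_0^t\!du'\,y(u)\,\Re h(u-u')\,y(u').$$

We call a solution of (7) on $[0,t]$ a *path*, and give it the action

$$\mathcal A=\frac1\Theta\Big\{D[y]+\frac{My(0)^2}{2\hbar^2\beta}+\frac{g(0)^2}{2\hbar^2\beta\kappa_1}\Big\}+\frac r\hbar\int_0^t(|f|-F)_+\,du , \tag{8}$$

where $(x)_+=\max(x,0)$. If $W=W_0=0$ we may take $F=0$ and $r=\infty$, meaning that only $f=0$ is allowed. We can now state the main result.

**Theorem.** *For all $t\ge0$, $\beta<\infty$ and $N$, and all values of the couplings:*

*(a) For every $H_{\mathcal S}$, $x_0\in\mathbb R$ and $d>0$,*

$$\big\|\mathbf 1_{X\ge x_0+d}\;\rho_{\mathcal{PS}}(t)\;\mathbf 1_{X\le x_0}\big\|_1\le\exp\big(-\inf\{\mathcal A:\ |\sigma|\le\Delta s,\ y(t)\ge d\}\big).$$

*(b) If $[H_{\mathcal S},S]=0$, then*

$$\|\rho_{\mathcal P}^{ss'}(t)\|_1\le\exp(-\mathcal A_{ss'}(t)),\qquad \mathcal A_{ss'}(t)=\inf\{\mathcal A:\ \sigma\equiv s-s'\}.$$

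*Proof.* (a) Let $\mathcal C(v)$ be the infimum of

$$\frac{\mathcal I(v(0))}{\Theta}+\frac r\hbar\int_0^t(|f|-F)_+\,du$$

over solutions of (5) with $v(t)=v$. The function $\mathcal C$ is convex and nonnegative. It is finite everywhere, since (5) can be solved backwards with $f=0$.

By (6), its Legendre transform $\mathcal C^*(Z_t)=\sup_v[Z_t(v)-\mathcal C(v)]$ is

$$\mathcal C^*(Z_t)=\sup_v\Big[Z_0(v)-\frac{\mathcal I(v)}\Theta\Big]+\int_0^t\Big(\max_{\sigma\in\mathcal D}k\epsilon\sigma+F|j|\Big)du \tag{9}$$

if $\hbar|j|\le r$ on $[0,t]$, and $+\infty$ otherwise. This is the sum of the exponents in Lemmas 1 and 2.

Let $\mathcal E=\{v:\xi=\zeta=0,\ y\ge d\}$, so that $\inf_{\mathcal E}\mathcal C$ is the infimum in the statement. Fenchel's duality theorem [17, theorem 31.1], for a finite convex function and a nonempty convex set, provides a linear form $Z_t$ with

$$\inf_{\mathcal E}\mathcal C=\inf_{\mathcal E}Z_t-\mathcal C^*(Z_t).$$

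As $Z_t$ is bounded below on $\mathcal E$, it equals $kX$ plus a bath operator, with $k\ge0$, and $\inf_{\mathcal E}Z_t=kd$. We may assume $\hbar|j|<r$ strictly: otherwise multiply $Z_t$ by $\lambda<1$ and let $\lambda\to1$ at the end, using (9).

For real $z$ the bath factor of $e^{izZ_t}$ is unitary and drops out of the partial trace. Hence

$$R(z):=e^{izkX}\rho_{\mathcal{PS}}(t)e^{-izkX}={\rm tr}_{\mathcal B}\Big[\mathcal F_z\big(\rho_{\mathcal S}\otimes e^{izZ_0}\rho_0e^{-izZ_0}\big)\mathcal F_{\bar z}^\dagger\Big].$$

By the lemmas, $R$ extends analytically to the strip and $\|R(-i)\|_1\le e^{\mathcal C^*(Z_t)}$. The function

$$\mathbf 1_{X\ge x_0+d}\,e^{-izkX}R(z)\,e^{izkX}\,\mathbf 1_{X\le x_0}$$

is analytic for $-1\le\Im z<0$ and weakly continuous up to the real axis, where it is constant. It is therefore constant throughout. At $z=-i$ its trace norm is at most $\exp[-kd+\mathcal C^*(Z_t)]$, which proves (a).

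(b) Repeat the argument with $\mathcal D=\{s-s'\}$ and $\mathcal E=\{\xi=\zeta=0\}$. Now $Z_t$ acts on the bath alone, so $R(z)=\rho_{\mathcal P}^{ss'}(t)$ is itself constant. ∎

## 4. Discussion

The first term in (8) is the which-path information carried off by the bath. The next two express the thermal coherence of the initial state in position and momentum. The last is the cost of an anharmonic force difference between the branches exceeding $F$.

Part (b) controls the reduction to the Born mixture. With $p_s={\rm tr}\,\Pi_s\rho_{\mathcal S}$, equation (4) gives

$$\Big\|\rho_{\mathcal{PS}}(t)-\sum_s\Pi_s\rho_{\mathcal S}^0(t)\Pi_s\otimes\rho_{\mathcal P}^{ss}(t)\Big\|_1\le\sum_{s\ne s'}\sqrt{p_sp_{s'}}\;e^{-\mathcal A_{ss'}(t)} .$$

To relate the action to (1), consider a path with $\mathcal A\le a$ and $|\epsilon\sigma|\le w$. Put $b=\hbar(2\beta\Theta a/M)^{1/2}$. For any subinterval $I$ of $[0,t]$,

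$$|y(0)|\le b,\quad |g(0)|\le M\omega_{\mathcal P}b,\quad \Big|\int_0^t\!\gamma(u'-u)y(u')\,du'\Big|\le M\omega_{\mathcal P}b,\quad \int_I|f|\le F|I|+\frac{\hbar a}r . \tag{10}$$

The third bound follows from the Cauchy–Schwarz inequality and $x\coth x\ge1$ in (2). Writing $\int_u^t=\int_0^t-\int_0^u$ in (7), we obtain

$$|\dot y-\epsilon\sigma|\le2\omega_{\mathcal P}b+\frac{Fu+\hbar a/r}M+2\omega_{\mathcal P}^2\int_0^u|y|\,du' . \tag{11}$$

Let $\omega_{\mathcal P}\tau\le\frac12$, and let $\ell$ be the maximum of $|y(u)-\int_0^u\epsilon\sigma|$ for $u\le\min(\tau,t)$. Integrating (11) gives

$$\ell\le2b+\frac{\tau(F\tau+\hbar a/r)}M+\omega_{\mathcal P}^2\tau^2(w\tau+\ell).$$

It follows that, however large $t$ is,

$$\ell\le\delta_a\,w\tau,\qquad \delta_a=\frac{3b}{w\tau}+\frac{2F\tau}{Mw}+\frac{2\hbar a}{Mwr}+2\omega_{\mathcal P}^2\tau^2 . \tag{12}$$

**Corollary 1.** *Let $[H_{\mathcal S},S]=0$, $\omega_{\mathcal P}\tau\le\frac12$, $\epsilon(u)=\epsilon$ on $[0,\tau]$, and $w=|\epsilon(s-s')|$. If $a=D^{\rm peak}_\tau>0$, then*

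$$\|\rho_{\mathcal P}^{ss'}(\tau)\|_1\le\exp\Big\{-\frac{(1-C\delta_a)_+^2}{\Theta}\,D_\tau^{\rm peak}\Big\},\qquad C^2=\frac{\tau^2\iint|\Re h(u-u')|}{\iint uu'\,\Re h(u-u')},$$

*with both integrals taken over $[0,\tau]^2$.*

*Proof.* We need only consider paths with $\mathcal A\le a$. Up to an overall sign, (12) gives $y(u)=wu+e(u)$ with $|e|\le\delta_aw\tau$. Hence $D[e]\le C^2\delta_a^2D_\tau^{\rm peak}$. Since $\sqrt D$ is a seminorm, $\sqrt{D[y]}\ge(1-C\delta_a)\sqrt{D^{\rm peak}_\tau}$. ∎

The corrections thus enter the exponent as relative errors, and they vanish as $M\to\infty$ with the other parameters fixed. The first term of $\delta_a$ compares the thermal wavelength with the branch separation. For a well of width $wt_{\rm int}$ the second is of order $\tau t_{\rm int}/T_{\mathcal P}^2$. The third compares the de Broglie wavelength $\hbar/Mw$ with $r$. The corollary covers the quartic, cubic and quadratic decay laws of [3], with no condition on the bath correlation time.

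The theorem is essentially optimal for a macroscopic harmonic pointer, at every time.

**Proposition 2.** *Let $[H_{\mathcal S},S]=0$, $V_0=V_{\rm eff}=\frac12\kappa x^2$ with $\kappa>0$, and $\theta\le1$. Then for all $t$, with $F=0$ and $r=\infty$,*

$$e^{-\Theta^2\mathcal A_{ss'}(t)}\le\|\rho_{\mathcal P}^{ss'}(t)\|_1\le e^{-\mathcal A_{ss'}(t)} .$$

*Proof.* Take a path with $\sigma=s-s'$ and $f=0$. Let $T$ be the phase-space translation by $v(t)$, which acts on the pointer alone. The dynamics is linear, so $\mathcal U_{s'}^\dagger T^\dagger\mathcal U_s$ is, up to a phase, the translation by $-v(0)$. As $\rho_0$ is Gaussian,

$$\|\rho^{ss'}_{\mathcal P}(t)\|_1\ge|{\rm tr}\,T^\dagger\rho^{ss'}_{\mathcal P}(t)|=e^{-\langle L^2\rangle/2\hbar^2},\qquad L=yP-\pi_0X+\sum_\nu(\xi_\nu p_\nu-\zeta_\nu q_\nu).$$

All coefficients are taken at $u=0$, and $\pi_0=g(0)+\int_0^t\gamma y\,du$.

Let $\mathsf K$ be the Hessian of the potential energy in the coordinates $(\sqrt MX,q_\nu)$, and let $\varpi_n=2\pi n/\hbar\beta$. The thermal covariance matrices of positions and momenta are

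$$\frac1\beta\sum_{n\in\mathbb Z}(\mathsf K+\varpi_n^2)^{-1}\qquad\text{and}\qquad\frac1\beta\sum_{n\in\mathbb Z}\mathsf K(\mathsf K+\varpi_n^2)^{-1},$$

with no symmetrized cross correlation. Since $\pi_0X+\sum\zeta_\nu q_\nu=g(0)X+\sum\zeta_\nu Q_\nu$, the $n=0$ term of $\langle L^2\rangle$ is

$$\beta^{-1}\Big[My^2+g^2/\kappa+\sum_\nu(\xi_\nu^2+\zeta_\nu^2/\omega_\nu^2)\Big].$$

For $n\ne0$ we apply

$$\frac{q^2}{1+\theta}-\frac{x^2}{\theta}\le(q+x)^2\le(1+\theta)q^2+\Big(1+\frac1\theta\Big)x^2$$

to each $Q_\nu^2$. This yields

$$\Big(-\frac{\omega_{\mathcal P}^2}\theta\Big)\oplus\frac{{\rm diag}\,\omega_\nu^2}{1+\theta}\le\mathsf K\le\frac{3\omega_{\mathcal P}^2}\theta\oplus(1+\theta)\,{\rm diag}\,\omega_\nu^2 .$$

Matrix inversion reverses order, and $\omega_{\mathcal P}^2/\theta\le\varpi_1^2/2$. So each bath term is at most $1+\theta$ times its value for the uncoupled bath, and those values, summed over all $n$, give $2\hbar^2D[y]$.

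Using $\sum_{n\ne0}\varpi_n^{-2}=\hbar^2\beta^2/12$, the pointer terms with $n\neq0$ contribute at most $\theta My^2/4\beta+\hbar^2\beta\pi_0^2/6M$. By (10), $\pi_0^2\le8\hbar^2\beta M\omega_{\mathcal P}^2\,\mathcal I(v(0))$. Altogether,

$$\frac{\langle L^2\rangle}{2\hbar^2}\le\big(1+\theta+\tfrac23\theta^2\big)\,\mathcal I(v(0))\le\Theta^2\mathcal A .$$

Taking the infimum over paths gives the lower bound. The upper bound is the theorem. ∎

## 5. Limiting regimes

### 5.1. Ohmic bath: permanent decoherence

Consider a continuum limit $N\to\infty$ in which the friction kernels converge, uniformly on bounded intervals, to a function $\gamma$ satisfying

$$\Gamma=\int_0^\infty|\gamma|\,du<\infty,\qquad \int_0^\infty\gamma(u)\cos\omega u\,du\ge\Gamma_0>0\quad\text{for }|\omega|\le\Omega .$$

Ohmic baths with Drude, exponential or Gaussian cutoffs all qualify. Put $\Lambda=\Gamma_0/(\hbar^2\beta\Theta)$. Assume $|\epsilon(u)|\le\epsilon$, and choose $\tau$ with

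$$\frac{60}\Omega\le\tau<\min\Big\{\frac1{2\omega_{\mathcal P}},\frac M{2\Gamma}\Big\}.$$

Such a $\tau$ exists whenever the pointer is sufficiently slow compared with the bath.

**Corollary 3.** *(a) Let $H_{\mathcal S}$ be arbitrary, $w=\epsilon\Delta s$ and $d\ge4\tau(w+F\tau/M)$. For all $t\ge0$ and all $x_0$,*

$$\limsup_{N\to\infty}\big\|\mathbf 1_{X\ge x_0+d}\,\rho_{\mathcal{PS}}(t)\,\mathbf 1_{X\le x_0}\big\|_1\le\exp\Big(-\min\Big\{\Lambda\tau\Big(\frac d{44}\Big)^2,\ \frac{Mrd}{8\hbar\tau}\Big\}\Big).$$

*(b) Let $[H_{\mathcal S},S]=0$, $\epsilon(u)=\epsilon$ on $[0,\tau]$, $w=\epsilon|s-s'|$ and $a=\Lambda w^2\tau^3/3$. For all $t\ge\tau$,*

$$\limsup_{N\to\infty}\|\rho_{\mathcal P}^{ss'}(t)\|_1\le\exp\Big\{-\frac{\Lambda w^2\tau^3}3\Big(1-2\delta_a-\frac{20}{\sqrt{\Omega\tau}}\Big)_+^2\Big\}.$$

*Proof.* For fixed $t$, equation (11) and Gronwall's inequality show that paths with $\mathcal A\le a$ are bounded uniformly in $N$. We may therefore use the limiting kernel, with errors that vanish as $N\to\infty$.

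Extend $y$ by zero outside $[0,t]$. By (2) and Plancherel's theorem,

$$\mathcal A\ge\Lambda\int_{-\Omega}^\Omega|\hat y(\omega)|^2\,\frac{d\omega}{2\pi}. \tag{13}$$

We use the kernel

$$\phi_\Omega(u)=\frac{3\Omega}{8\pi}\Big(\frac{\sin(\Omega u/4)}{\Omega u/4}\Big)^4 .$$

It is an even probability density whose Fourier transform vanishes outside $[-\Omega,\Omega]$. Moreover $\int|u|\phi_\Omega=12\ln2/(\pi\Omega)<3/\Omega$ and $\int\phi_\Omega^2\le3\Omega/8\pi$.

We first show that $m=\max|y|$ obeys, for any path with $\mathcal A\le a$,

$$m\le11\sqrt{\frac a{\Lambda\tau}}+2\tau\Big(w+\frac{F\tau}M+\frac{\hbar a}{Mr}\Big). \tag{14}$$

For $t<\tau$ this follows from (12), because $b^2=2\Gamma_0a/(M\Lambda)\le a/(\Lambda\tau)$.

For $t\ge\tau$, take any subinterval of length $\tau$. On it:

- the mean of $\dot y$ has modulus at most $2m/\tau$;
- by (7), $|\dot y-g/M|\le w+m/2\tau$;
- by (7) and (10), $g/M$ varies by at most $m/4\tau+(F\tau+\hbar a/r)/M$.

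Therefore $|\dot y|\le4m/\tau+w_1$ on all of $[0,t]$, with $w_1=2w+(F\tau+\hbar a/r)/M$.

Let $|y(u_*)|=m$ and $\phi=\phi_{60/\tau}$. The interval $[0,t]$ extends at least $\tau/2$ to one side of $u_*$. By Markov's inequality it carries at least $\frac12-\frac1{20}$ of the mass of $\phi(\cdot-u_*)$. Hence

$$|(\phi*y)(u_*)|\ge\frac9{20}m-\frac\tau{20}\Big(\frac{4m}\tau+w_1\Big)=\frac m4-\frac{w_1\tau}{20}.$$

By (13), the left side is at most $(45a/2\pi\Lambda\tau)^{1/2}$. This proves (14).

In case (a) we have $m\ge d$. So one of $11\sqrt{a/\Lambda\tau}$ and $2\tau\hbar a/Mr$ is at least $d/4$, which is the claim.

In case (b) we may assume $\mathcal A\le a$ and $\delta_a\le1$. Then (14) gives $m\le10w\tau$. Up to an overall sign, write $y=\varrho+e+y_2$. Here $\varrho=wu\,\mathbf 1_{[0,\tau]}$, the function $e$ is supported in $[0,\tau]$ with $|e|\le\delta_aw\tau$, and $y_2=y\,\mathbf 1_{u>\tau}$. In the norm of $L^2[0,\tau]$,

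$$\|\phi_\Omega*e\|\le\delta_aw\tau^{3/2},\qquad \|\phi_\Omega*\varrho-\varrho\|\le w\tau\sqrt{6/\Omega},\qquad \|\phi_\Omega*y_2\|\le\tfrac m2\sqrt{3/\Omega}.$$

The second bound uses $\|\varrho(\cdot-u)-\varrho\|^2\le2w^2\tau^2|u|$. The third uses $|\phi_\Omega*y_2(u)|\le m\int_{\tau-u}^\infty\phi_\Omega$, where the integral is at most $\frac12$.

Since $\|\varrho\|=w\tau^{3/2}/\sqrt3$, we obtain

$$\|\phi_\Omega*y\|\ge\|\varrho\|\Big(1-2\delta_a-\frac{20}{\sqrt{\Omega\tau}}\Big).$$

Finally, (13) gives $\mathcal A\ge\Lambda\|\phi_\Omega*y\|^2$. ∎

For small $\Omega$ one can take $\Gamma_0\simeq\int_0^\infty\gamma\,du$. With $\Theta\simeq1$, the quantity $\Lambda w^2\tau^3/3$ is then exactly the Markovian Ohmic exponent of [3]. Part (b) shows that this suppression persists forever, even if the coupling is later reversed or the pointer branches meet again.

Part (a) covers unstable potentials, in which the pointer runs away exponentially. That a bath caps the coherence length despite an instability was argued by Zurek and Paz [18] from a Markovian master equation.

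As an illustration, take $M=1$ mg, $\Gamma_0\approx\Gamma=M\times1\,{\rm s}^{-1}$, a temperature of 300 K, $\Omega=10^9\,{\rm s}^{-1}$ and $\omega_{\mathcal P}\le10^6\,{\rm s}^{-1}$. Let $w=1$ cm/s, $F/M\le10\,{\rm m/s^2}$ and $r=1\,\mu$m. With $\tau=10^{-7}$ s, part (a) keeps the coherence across 5 nm below $\exp(-10^{14})$ at all times.

### 5.2. Slow bath: return of the superposition

Some hypothesis on the bath spectrum is necessary in Corollary 3. Take the harmonic pointer of Proposition 2 and a single bath mode whose frequency tends to zero at fixed $\gamma(0)$. Then $\gamma(u)\to\gamma(0)$ and $\Re h(u)\to\gamma(0)/\beta$, so that

$$D[y]\to\frac{\gamma(0)}{2\hbar^2\beta}\Big(\int_0^ty\,du\Big)^2 .$$

This is the interaction-dominated regime of [3, 19].

Put $\omega_0^2=(\kappa+\gamma(0))/M$, and switch the coupling off at a time $t_{\rm int}\le1/(2\omega_{\mathcal P})$. By Corollary 1, with $C\to2$, the coherence at $t_{\rm int}$ is bounded by the quartic law. It is as small as we wish for suitably large $w$ and $M$.

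In the limit, (7) with $f=0$ describes an undamped oscillator of frequency $\omega_0$. Its momentum $g+\gamma(0)\int_u^ty$ has derivative $-M\omega_0^2y$. The solution with zero initial position and momentum is, for $u\ge t_{\rm int}$,

$$y(u)=\frac{2w}{\omega_0}\sin\frac{\omega_0t_{\rm int}}2\,\cos\omega_0\Big(u-\frac{t_{\rm int}}2\Big).$$

At $t_*=\pi/\omega_0+t_{\rm int}/2$ its momentum vanishes again, so $\int_0^{t_*}y\,du=0$. For $t=t_*$ we thus have $D[y]=0$ and $y(0)=g(0)=0$, and the action vanishes. Solutions of (7) with given final data depend continuously on the bath frequency, so $\mathcal A_{ss'}(t_*)\to0$. Proposition 2 gives

$$\|\rho_{\mathcal P}^{ss'}(t_*)\|_1\to1 .$$

The difference of the mean pointer positions obeys the same limiting oscillator equation. The two readouts are therefore separated by $|y(t_*)|\simeq wt_{\rm int}$, and the superposition returns in full at maximal separation.

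The mechanism is that of a spin echo [20]. Unlike the revivals caused by recurrences of a finite bath [21], it occurs before the bath has moved appreciably. It does not contradict [3], whose formulas concern $t\ll T_{\mathcal P}$. It does show that the time-scale conditions of [3] alone cannot exclude macroscopic superpositions at later times.

## 6. Conclusion and outlook

The coherence of an object and a pointer is bounded at all times by the least action of a classical separation path. At short times this turns the decoherence exponent of Spehner and Haake into a rigorous bound with explicit errors. With an Ohmic bath, it proves that macroscopic superpositions are bypassed throughout the measurement and afterwards. For a harmonic pointer with $\theta\le1$, the exponent is exact to within a factor $\Theta^2$.

Several limitations remain. The bath is harmonic, so the finite-size corrections for the general additive baths of [3] are not controlled. The anharmonic force must be bounded and analytic in a strip. The bound weakens when $\hbar\beta\omega_{\mathcal P}\gg1$, and we bound the size of the coherences without computing their phases. Whether the action is also optimal for anharmonic pointers at long times is open.
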